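# Mean curvature flow with prescribed contact angle: failure of the Altschuler–Wu theorem in higher dimensions, and the asymptotic speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Wu proved in 1994 that a graph over a uniformly convex planar domain, moving by mean curvature with constant contact angle, has bounded gradient and converges to a translator. We show that this is false in every dimension $n\ge3$, for every contact angle other than $\pi/2$. We then study arbitrary smooth domains and angles. The limit of $u(x,t)/t$ exists almost everywhere, is characterized variationally, and regions of different speed are separated by stable capillary minimal hypersurfaces. We also give a necessary and sufficient condition for a time-independent gradient estimate. It holds for every constant angle on uniformly convex bodies of revolution.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer unit normal $N$. Let $\beta=\cos\theta\in C^\infty(\partial\Omega)$ with $|\beta|<1$. Write
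$$W=\sqrt{1+|Du|^2},\qquad Tu=Du/W,\qquad \mathcal Mu=W\operatorname{div}Tu .$$
Graphical mean curvature flow with contact angle $\theta$ is the problem
$$u_t=\mathcal Mu\ \text{ in }\Omega,\qquad Tu\cdot N=\beta\ \text{ on }\partial\Omega. \tag{1.1}$$
Call $v\in C^\infty(\overline\Omega)$ *admissible* if $Tv\cdot N=\beta$. A *translator* is an admissible $v$ for which $\mathcal Mv$ is a constant $c$, so that $v+ct$ solves (1.1).

This is a model nonlinear oblique derivative problem. The central issue for such problems is the gradient estimate, and the parabolic theory is much less complete than the elliptic one; see Lieberman [15]. For (1.1), the long-time behavior depends on whether the estimate is independent of time.

### Previous results

- Huisken [12] proved convergence to a constant when $\theta\equiv\pi/2$.
- Altschuler and Wu [1] proved a time-independent gradient bound and convergence to a translator when $n=2$ and the curvature of $\partial\Omega$ exceeds $|\nabla\theta|$. This covers all constant angles on uniformly convex planar domains.
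- Guan [11] proved long-time existence for all $n$, $\Omega$ and $\theta$, with a time-dependent gradient bound.
- For uniformly convex domains in all dimensions, Ma, Wang and Wei [16] proved convergence under the Neumann condition $\partial_Nu=\varphi$. Gao, Ma, Wang and Weng [9] proved it for (1.1) when $\theta$ is close to $\pi/2$, with the closeness depending on $\Omega$. The extensions in [6, 8] retain this restriction for the unforced contact angle problem when $n\geq3$.
- Casteras, Heinonen, Holopainen and de Lira [3] proved that *if* a translator with speed $c$ exists, then every solution has bounded gradient and $u-ct$ converges uniformly to a translator.

To my knowledge, it has remained open whether the Altschuler–Wu theorem holds for $n\ge3$, even for constant angles.

By [11] and a shift in time, we may take "solution" to mean a solution of (1.1) that is smooth on $\overline\Omega\times[0,\infty)$.

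### Results

**Theorem 1.** *Let $n\ge3$ and let $\theta\in(0,\pi)\setminus\{\pi/2\}$ be constant. There is a bounded, uniformly convex domain $\Omega\subset\mathbb R^n$ with real-analytic boundary on which no translator exists. Moreover, there is $\delta>0$ such that every solution satisfies*
$$\operatorname{osc}_\Omega u(\cdot,t)\ge\delta t,\qquad \max_{\overline\Omega}|Du(\cdot,t)|\ge\delta t\qquad\text{for all large }t.$$
*The same holds on every smooth convex domain sufficiently close to $\Omega$ in Hausdorff distance.*

By [1] and [12], neither $n=2$ nor $\theta=\pi/2$ can be included.

For a set $F\subset\Omega$ of finite perimeter, let $\partial^*F$ be its reduced boundary *inside* $\Omega$. On $\partial\Omega$, the symbol $1_F$ denotes the trace. Sets are identified up to null sets, and $F$ is *proper* if $0<|F|<|\Omega|$. Put
$$\mathcal G_w(F)=\int_{\partial^*F}w+\int_{\partial\Omega}\beta\,w\,1_F,\qquad \mathcal G=\mathcal G_1 .$$
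Up to a constant, $\mathcal G(F)$ is the capillary energy of $\Omega\setminus F$. For $s\ge0$, call $F$ **$s$-slow** if
$$\mathcal G_w(F)\le\int_F\sqrt{s^2w^2+|Dw|^2}\qquad\text{for all }0\le w\in C^\infty(\overline\Omega). \tag{1.2}$$
By approximation, (1.2) then holds for Lipschitz $w\ge0$. Let $\sigma(F)$ be the least such $s$, or $\infty$ if there is none.

A **wall** is a proper set $F$ of finite perimeter with two properties:

- **(W1)** $F$ is stationary for $\mathcal G$ under flows of smooth vector fields tangent to $\partial\Omega$.
- **(W2)** For some $\Lambda$, one has $\mathcal G(F)\le\mathcal G(F')+\Lambda|F\setminus F'|$ for all $F'\subset\Omega$ of finite perimeter.

A wall is a stationary almost-minimizer. Hence $\Omega\cap\partial F$ is a smooth minimal hypersurface outside a closed set of dimension at most $n-8$ [17, Part III]. By De Philippis and Maggi [7, §1.3], it is $C^{1,1/2}$ up to $\partial\Omega$, with $\nu_F\cdot N=\beta$, outside a closed $\mathcal H^{n-2}$-null set. By (W2), $F$ minimizes $\mathcal G$ among its supersets, so this hypersurface is stable.

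**Theorem 2.** *For every $\Omega$ and $\beta$ there is $\mathfrak c\in L^\infty(\Omega)$ such that every solution satisfies, as $t\to\infty$,*
$$\frac{u(x,t)}t\to\mathfrak c(x)\ \text{ a.e.},\qquad \frac{\max u(\cdot,t)}t\to\operatorname{ess\,sup}\mathfrak c,\qquad\frac{\min u(\cdot,t)}t\to\operatorname{ess\,inf}\mathfrak c .$$
*For all but countably many $s>0$, the set $\{\mathfrak c\le s\}$ is the largest $s$-slow set, and it is a wall if it is proper.*

The symmetry $(u,\beta)\mapsto(-u,-\beta)$ gives the corresponding description of negative speeds. It also makes the sign assumption in the next theorem harmless.

**Theorem 3.** *Suppose $\int_{\partial\Omega}\beta\ge0$. The following are equivalent.*

- *(a) A translator exists.*
- *(b) Every solution has bounded gradient, and $u-ct$ converges uniformly to a translator for some $c$.*
- *(c) Some solution satisfies $\sup_t\operatorname{osc}u(\cdot,t)<\infty$.*
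- *(d) $\sigma(F)>\sigma(\Omega)$ for every proper set $F$ of finite perimeter.*

*If these hold, the speed is $\sigma(\Omega)$. If they fail, there is a wall invariant under all isometries preserving $\Omega$ and $\beta$.*

The implication (a)⇒(b) is the result of [3].

**Theorem 4.** *Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a smooth, uniformly convex body of revolution. For every constant $\theta\in(0,\pi)$, every solution has bounded gradient and converges to a translating solution. The initial data need not be symmetric.*

We do not determine the exact growth rate of the gradient in Theorem 1, or whether $\mathfrak c$ always takes only countably many values.

### Ideas and credits

Concus and Finn [5] showed that a capillary surface cannot stay bounded in a sufficiently narrow wedge. We show that for $n\ge3$ such a wedge can contain a convex cone whose vertex does not attract the liquid. Truncating the cone with a translate of the wedge creates a short ridge. The graph rises quickly over the ridge, and a minimal hypersurface keeps this fast region from spreading.

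The integrand in (1.2) is exponentially weighted area after the substitution $w=e^{su}$. Cesaroni and Novaga [4] used this substitution to find the maximal speed of a periodically forced flow. The use of limits with infinite values, and the form of condition (d), follow the Miranda–Giusti theory of generalized solutions [10]. The gradient estimate in Lemma 8 is Korevaar's method [13], as used in [3, 11].

## 2. Preliminaries

**Comparison.** If $v,\tilde v$ are admissible and $v-\tilde v$ attains its maximum at $x_0\in\overline\Omega$, then
$$\mathcal Mv(x_0)\le\mathcal M\tilde v(x_0). \tag{2.1}$$
This is clear at an interior point. At a boundary point the tangential gradients agree. Since $Tv\cdot N$ is strictly increasing in $\partial_Nv$, the full gradients agree. Then $D^2(v-\tilde v)(x_0)$ is nonpositive on inward directions, hence on all directions.

It follows that $\max(u-\tilde u)$ is nonincreasing in time for any two solutions. Thus any two solutions differ by a bounded function. Comparing $u$ with its time translates shows that $u_t=\mathcal Mu$ is bounded.

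**The energy.** Fix $b<1$ and a smooth vector field $X$ on $\overline\Omega$ with $|X|\le b$ and $X=\beta N$ on $\partial\Omega$. For $\phi\in BV(\Omega)$,
$$\int_{\partial\Omega}\beta\phi=\int_\Omega X\cdot D\phi+\int_\Omega\phi\operatorname{div}X. \tag{2.2}$$
Set $\mathcal G_w(\phi)=\int_\Omega w|D\phi|+\int_{\partial\Omega}\beta w\phi$. Then
$$\mathcal G(\phi)=(1-b)\int_\Omega|D\phi|+\int_\Omega\big(b|D\phi|+X\cdot D\phi\big)+\int_\Omega\phi\operatorname{div}X.$$
The middle term is nonnegative and lower semicontinuous by Reshetnyak's theorem [2, Theorem 2.38]. So $\mathcal G$ controls total variation on $L^1$-bounded sets and is lower semicontinuous in $L^1$.

Moreover, if $\phi_k\to\phi$ in $L^1$ and $\mathcal G(\phi_k)\to\mathcal G(\phi)$, then $\int|D\phi_k|\to\int|D\phi|$. Under this *strict convergence*, traces converge in $L^1(\partial\Omega)$ and Reshetnyak's continuity theorem applies [2, Theorems 3.88 and 2.39].

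For admissible $v$ and smooth $w\ge0$, the Gauss–Green formula and $|Tv|<1$ give
$$\int_F\operatorname{div}(wTv)\le\mathcal G_w(F). \tag{2.3}$$
Equality holds if $F=\Omega$. The inequality is strict if $F$ is proper and $w>0$.

**Lemma 5.** *If $\int_{\partial\Omega}\beta\ge0$ and a translator with speed $c$ exists, then $\sigma(\Omega)=c<\sigma(F)$ for every proper $F$.*

*Proof.* Let $v$ be the translator. Since $c\int_\Omega W^{-1}=\int_{\partial\Omega}\beta$, we have $c\ge0$. For $w\ge0$,
$$\operatorname{div}(wTv)=Dw\cdot Tv+cw/W\le\sqrt{c^2w^2+|Dw|^2},$$
with equality for $w=e^{cv}$. Integrating over $\Omega$ gives $\sigma(\Omega)=c$. Taking $w=e^{cv}$ in the strict form of (2.3) shows that no proper set is $c$-slow. ∎

## 3. The counterexample

**Proposition 6.** *Let $n\ge3$ and let $\beta\in(0,1)$ be constant. There is $s>0$ with the following property. For every $L>0$ there is a nonempty Hausdorff-open family of convex bodies in which every smooth member $\Omega$ satisfies $\sigma(\Omega)>L$ and contains an $s$-slow set of positive measure.*

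For $L>s$, Lemma 5 already shows that these domains carry no translator.

*Proof.* **Step 1: an elliptic cone.** Write $x=(x',x_n)$. Let $a_1=\varepsilon$, $a_2=-\varepsilon$, and $a_i=0$ for $3\le i\le n-1$. This requires $n\ge3$. For small $\varepsilon>0$, define $m_i>0$ by
$$\beta^2(1+m_i^2)=(1-\varepsilon)(1+2a_i).$$
The smallest $m_i$ is $m_2$, and all $m_i$ tend to $\tan\theta>0$ as $\varepsilon\to0$. Fix $\varepsilon<1/2$ with $2\varepsilon\le m_2^2$. Then
$$\beta^2(1+m_1^2)=1+\varepsilon-2\varepsilon^2>1. \tag{3.1}$$
Put $M=\operatorname{diag}(m_i)$ and
$$\mathcal K=\{x_n\ge|Mx'|\},\qquad Z_0=\sqrt{1-\varepsilon/2}\,\Big(\frac{a_1x_1}{x_n},\dots,\frac{a_{n-1}x_{n-1}}{x_n},-1\Big).$$
Since $\sum a_i=0$, we have $\operatorname{div}Z_0=0$ in $\{x_n>0\}$. On $\mathcal K\setminus\{0\}$,
$$|Z_0|^2\le(1-\varepsilon/2)(1+\varepsilon^2/m_2^2)\le1-\varepsilon^2/4 .$$
On $\partial\mathcal K\setminus\{0\}$, the vector $\xi=Mx'/x_n$ is a unit vector and $N=(M\xi,-1)/\sqrt{1+|M\xi|^2}$. With $\alpha=\sum a_i\xi_i^2$, we have $\beta^2(1+|M\xi|^2)=(1-\varepsilon)(1+2\alpha)$. Therefore
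$$Z_0\cdot N=\beta\,\sqrt{\frac{1-\varepsilon/2}{1-\varepsilon}}\;\frac{1+\alpha}{\sqrt{1+2\alpha}}>\beta .$$

**Step 2: closing the cone.** Let $B$ be the convex hull of the origin and the ellipsoid $\{|Mx'|^2+(x_n-4)^2\le8\}$. The ellipsoid is tangent to $\partial\mathcal K$ along $x_n=2$. Thus $B\subset\mathcal K$, the two sets agree in $\{x_n\le2\}$, and $\partial B\setminus\{0\}$ is $C^1$.

Patch together constant vectors $\frac{1+\beta}2N(y)$, $y\in\partial B$, with a partition of unity. This gives a smooth field $Z_1$ on $\mathbb R^n$ with $\sup|Z_1|<1$ and $Z_1\cdot N>\beta$ on $\partial B\cap\{x_n\ge1\}$. Let $Z=(1-\zeta)Z_0+\zeta Z_1$, where $\zeta(x_n)$ increases smoothly from $0$ for $x_n\le1$ to $1$ for $x_n\ge2$. Then $\operatorname{div}Z=0$ in $\{0<x_n\le1\}$, and there are constants $\gamma<1$ and $\Gamma>0$ such that
$$|Z|<\gamma\ \text{ and }\ \operatorname{div}Z<\Gamma\ \text{ on }B\setminus\{0\},\qquad Z\cdot N>\beta\ \text{ on }\partial B\setminus\{0\}. \tag{3.2}$$

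Let $\tau>0$ be small, to be fixed in Step 3. Below, $C$ denotes constants independent of $\tau$ and $\Omega$. There is an open Hausdorff neighborhood $\mathcal U$ of $B$ such that every smooth convex $\Omega\in\mathcal U$ satisfies:

- the inequalities (3.2), on $\overline\Omega\cap\{x_n\ge\tau\}$ and $\partial\Omega\cap\{x_n\ge\tau\}$ respectively;
- $\mathcal H^{n-1}(\Omega\cap\{x_n=h\})\le C\tau^{n-1}$ for $\tau\le h\le2\tau$.

For the boundary inequality we use that limits of supporting hyperplanes of the approximating bodies support $B$, and that $B$ has a unique supporting hyperplane at each boundary point other than $0$.

**Step 3: a minimizer stays near the tip.** Let $\Omega\in\mathcal U$ be smooth. By Section 2, there is a minimizer $F$ of $\mathcal G$ among sets containing $\Omega\cap\{x_n\ge1\}$. Put
$$E=\Omega\setminus F,\qquad E_h=E\cap\{x_n>h\},\qquad \mu(h)=|E_h|.$$
For a.e. $h\in(\tau,1)$, the boundary of $E_h$ has three parts: one in $\Omega\cap\{x_n>h\}$ of area $p$, one on $\partial\Omega$ of area $q$, and one in $\{x_n=h\}$ of area $r=-\mu'(h)$.

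Comparing $F$ with $F\cup E_h$ gives $p-\beta q\le r$. Integrating $\operatorname{div}Z=0$ over $E_h$ gives $\beta q\le\gamma(p+r)$. Hence $(1-\gamma)p\le(1+\gamma)r$, and so $p+q+r\le Cr$. The isoperimetric inequality in $\mathbb R^n$ gives
$$\mu^{(n-1)/n}\le Cr=-C\mu' .$$
Using this at some $h\in(\tau,2\tau)$ gives $\mu(2\tau)^{1/n}\le C\tau$. It also gives $(\mu^{1/n})'\le-1/C$ as long as $\mu>0$. Thus $\mu(C\tau)=0$. Fix $\tau$, and with it $\mathcal U$, so that $E\subset\{x_n\le1/4\}$. In particular $|F|>0$.

**Step 4: $F$ is slow.** Represent $F$ by its points of density one. Suppose first that a smooth $w\ge0$ vanishes on $\{x_n\ge1\}$. For a.e. $\lambda>0$, comparing $F$ with $F\setminus\{w>\lambda\}$ gives
$$\mathcal H^{n-1}(\partial^*F\cap\{w>\lambda\})+\beta\int_{\partial\Omega}1_F1_{\{w>\lambda\}}\le\mathcal H^{n-1}(F\cap\{w=\lambda\}).$$
Integrating in $\lambda$ and using the coarea formula, we get
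$$\mathcal G_w(F)\le\int_F|Dw|. \tag{3.3}$$
If instead $w\ge0$ vanishes on $\{x_n\le1/2\}$, then
$$\mathcal G_w(F)=\beta\int_{\partial\Omega}w\le\int_\Omega\operatorname{div}(wZ)\le\int_F\big(\gamma|Dw|+\Gamma w\big). \tag{3.4}$$

Let $\chi(x_n)$ increase smoothly from $0$ for $x_n\le1/2$ to $1$ for $x_n\ge1$, with $\chi'\le3$. For general $w\ge0$, apply (3.3) to $(1-\chi^2)w$ and (3.4) to $\chi^2w$. With
$$y=\sqrt{1-\gamma}\,\chi\in[0,1],\qquad s=\frac{12+\Gamma}{\sqrt{1-\gamma}},$$
we obtain
$$\mathcal G_w(F)\le\int_F\big((1-y^2)|Dw|+y\,sw\big)\le\int_F\sqrt{|Dw|^2+s^2w^2},$$
because $(1-y^2)^2+y^2\le1$. Thus $F$ is $s$-slow, with the same $s$ for all smooth $\Omega\in\mathcal U$.

**Step 5: a short ridge.** The wedge $\mathcal V=\{x_n\ge m_1|x_1|\}$ contains $B$. Hence $B_d=B\cap(\mathcal V+de_n)$ converges to $B$ as $d\downarrow0$. Fix a small $d>0$ with $B_d\in\mathcal U$. Since $de_n$ is interior to $B$, the body $B_d$ coincides with $\mathcal V+de_n$ near $de_n$.

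Write $x''=(x_2,\dots,x_{n-1})$, and take $0\le\varphi\in C_c^\infty(\mathbb R^{n-2})$ with $\int\varphi=1$. Let $w\ge0$ be a compactly supported Lipschitz function equal to $(1-x_n)_+\,\varphi(x''/R)$ on $\mathcal V$. Then
$$\int_{\mathcal V}|Dw|\le\frac{R^{n-2}}{m_1}+O(R^{n-3}),\qquad\beta\int_{\partial\mathcal V}w=\beta\sqrt{1+m_1^2}\;\frac{R^{n-2}}{m_1}.$$
By (3.1), we can fix $R$ so that the second quantity exceeds the first.

Put $w_\lambda(x)=w((x-de_n)/\lambda)$. Both quantities scale like $\lambda^{n-1}$, while $\int w_\lambda$ scales like $\lambda^n$. Given $L$, for small $\lambda$ we therefore have
$$\int_{B_d}\big(Lw_\lambda+|Dw_\lambda|\big)<\beta\int_{\partial B_d}w_\lambda .$$
Under Hausdorff convergence of convex bodies, indicator functions converge in $L^1$ and boundary measures converge weakly [19, §4.2]. So this strict inequality persists on an open neighborhood of $B_d$ inside $\mathcal U$. No smooth $\Omega$ in that neighborhood is $L$-slow. ∎

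## 4. Elliptic estimates

In Sections 4–6, $\Omega$ and $\beta$ are again arbitrary.

**Lemma 7.** *Let $v$ be admissible with $|\mathcal Mv|\le\Lambda$. There are $C,\delta>0$, depending only on $\Omega,\beta,\Lambda$, such that*
$$\int_{\{h\le v\le h+1\}}W\le C\qquad\text{for all }h\in\mathbb R, \tag{4.1}$$
$$|\{v>\max v-1\}|\ge\delta,\qquad|\{v<\min v+1\}|\ge\delta. \tag{4.2}$$

*Proof.* Let $\phi=\min\{(v-h)_+,1\}$ and $S=\{h<v<h+1\}$. By (2.2),
$$\int_S(W-1)\le\int_\Omega Tv\cdot D\phi=\int_{\partial\Omega}\beta\phi-\int_\Omega\phi\operatorname{div}Tv\le b\int_SW+C\int_\Omega\phi .$$
Hence $\int_SW\le C|\{v>h\}|$. This gives (4.1), since $W=1$ a.e. on each level set.

For $\max v-1\le h<\max v$, put $y(h)=\int(v-h)_+>0$. The same estimate, with the Hölder and Sobolev inequalities, gives
$$y\le C|\{v>h\}|^{1+1/n}=C(-y')^{1+1/n}.$$
So $(y^{1/(n+1)})'\le-1/C$, and $|\{v>\max v-1\}|\ge y(\max v-1)\ge\delta$. The other inequality follows by symmetry. ∎

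**Lemma 8.** *There are constants $\Lambda,K,C$, depending only on $\Omega$ and $\beta$, with the following property. If $f:\mathbb R\to\mathbb R$ is smooth and onto, with $0<f'\le2$, then $\mathcal Mv=f(v)$ has a unique admissible solution. It satisfies*
$$|f(v)|\le\Lambda,\qquad W\le Ce^{K\operatorname{osc}v}.$$

*Proof.* Uniqueness follows from (2.1). Fix an admissible $v_0$, for instance one with $v_0=0$ and $\partial_Nv_0=\beta/\sqrt{1-\beta^2}$ on $\partial\Omega$. Applying (2.1) at the extrema of $v-v_0$ gives
$$|f(v)|\le\max|\mathcal Mv_0|+2\operatorname{osc}v_0=:\Lambda .$$

For the gradient bound, let $\rho\ge1$ be smooth, with $\rho=1$ and $\partial_N\rho=-S$ on $\partial\Omega$. Set
$$h=\rho-X\cdot Tv\ge1-b,\qquad G=e^{Kv}hW .$$
It suffices to choose $S$, and then $K\ge1$, so that $W\le K$ at a maximum point of $G$. Suppose that $W>K$ at such a point.

*Boundary maximum.* The vector $\xi=Tv-\beta N$ is tangent to $\partial\Omega$. The vector $\ell=N-\beta Tv$ satisfies $\ell\cdot N=1-\beta^2=h$ and $D_\ell v=\beta/W$. Differentiating the boundary condition along $\xi$ gives
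$$D^2v(\ell,\xi)=W(D_\xi\beta-Tv\cdot D_\xi N).$$
Since $hW=\rho W-X\cdot Dv$,
$$0\le D_\ell\log G=\frac{K\beta}W-S+\frac{D^2v(\ell,\xi)-D_\ell X\cdot Dv}{hW}\le C(\Omega,\beta)-S .$$
Fix $S$ so large that this is impossible.

*Interior maximum.* Work on the graph of $v$. Let $z$ be the height, $\omega=1/W$, $\nu=(-Tv,\omega)$ and $A=\nabla\nu$, so that $h=\rho+X\cdot\nu$. Put $\mathcal L=\Delta+f\,\nabla z\cdot\nabla$. Since $\operatorname{tr}A=-f\omega$, the standard formulas for the Laplacians of the position vector and the normal give
$$\mathcal Lx_i=0,\qquad\mathcal Lz=f,\qquad\mathcal L\nu=-|A|^2\nu-f'\omega\nabla z .$$
Using $|\nabla z|^2=1-\omega^2$ and $X\cdot\nabla z=-\omega X\cdot\nu$, we find
$$\mathcal L\omega=-\big(|A|^2+f'(1-\omega^2)\big)\omega,\qquad\mathcal Lh+|A|^2h\ge|A|^2-C(1+|A|)-f'\omega^2 .$$
At the maximum of $G=e^{Kz}h/\omega$ we have $\nabla\omega=\omega(K\nabla z+\nabla h/h)$, so $|\nabla\omega|\le C\omega(K+|A|)$. Also $A\nabla z=\nabla\omega$, so $\nabla z\cdot\nabla h=X\cdot\nabla\omega+O(\omega)$. As $K\omega<1$, this gives
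$$K|\nabla z\cdot\nabla h|\le C(K+|A|).$$
Finally, $\mathcal L(e^{Kz}h)\le G\,\mathcal L\omega$ at the maximum. Expanding and inserting the estimates above,
$$0\ge|A|^2-C(K+|A|)+f'\big[h(1-\omega^2)-\omega^2\big]+(1-b)(K^2-1).$$
This is impossible for large $K$, and the gradient bound follows.

The estimates hold uniformly when $\beta$ is replaced by $\lambda\beta$, $0\le\lambda\le1$. With $v$ and $Dv$ bounded, the problem is a uniformly elliptic conormal problem. The $C^{1,\alpha}$ and Schauder estimates [14, Chapter 10] then bound all higher derivatives. The linearized problem is invertible because $f'>0$. The continuity method, starting from the constant $f^{-1}(0)$ at $\lambda=0$, gives existence. ∎

**Lemma 9.** *Let $F$ be $s$-slow, let $c>s$, and put $\kappa=(c^2-s^2)/(2c)$. Every admissible $v$ satisfies*
$$\kappa\int_F\frac{e^{cv}}W\le\int_F(c-\mathcal Mv)\frac{e^{cv}}W .$$

*Proof.* For $w=e^{cv}$ we have $\operatorname{div}(wTv)=cwW-(c-\mathcal Mv)w/W$ and
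$$\sqrt{s^2w^2+|Dw|^2}=w\sqrt{c^2W^2-(c^2-s^2)}\le cwW-\kappa w/W .$$
Combine (2.3) and (1.2). ∎

**Lemma 10.** *Let $c\ge0$, and let $v_k$ be admissible with $|\mathcal Mv_k|\le\Lambda$. Assume that, with errors tending uniformly to zero as $k\to\infty$,*

- *$\mathcal Mv_k\le c+o(1)$ on $\{v_k\le0\}$;*
- *$\mathcal Mv_k\ge-o(1)$ on $\{v_k\ge-j\}$, for each fixed $j$.*

*Then a subsequence converges a.e. to some $v:\Omega\to[-\infty,\infty]$. The set $F=\{v=-\infty\}$ is $c$-slow, and it is a wall if it is proper.*

*Proof.* By (4.1), the truncations of $v_k$ at any fixed levels are bounded in $W^{1,1}$. A diagonal argument gives $v$. We may also assume that $H_k=\operatorname{div}Tv_k$ converges weakly* in $L^\infty$ to some $H$. Then $|H|\le\Lambda$, and $H\ge0$ a.e. outside $F$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Since $|\{-\infty<v\le-j\}|\to0$ as $j\to\infty$, we can choose $j_k\to\infty$ so slowly that
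$$\phi_k:=\chi(v_k+j_k)\to1_F\ \text{ in }L^1,\qquad |S_k|\to0,\qquad\text{where }S_k=\{-j_k-1\le v_k\le-j_k\}.$$
Let $w\ge0$ be smooth. Integrate $\operatorname{div}(w\phi_kTv_k)$ over $\Omega$ and use $Dv_k\cdot Tv_k\ge|Dv_k|-1$. This gives
$$\mathcal G_w(\phi_k)\le\int_\Omega\phi_k\,(Dw\cdot Tv_k+wH_k)+O(|S_k|). \tag{4.3}$$

*Strict convergence and (W2).* Taking $w=1$ shows that $F$ has finite perimeter and
$$\mathcal G(F)\le\liminf\mathcal G(\phi_k)\le\limsup\mathcal G(\phi_k)\le\int_FH .$$
On the other hand, (2.3) gives $\int_{F'}H\le\mathcal G(F')$ for every $F'$. Taking $F'=F$ shows that equality holds throughout, so $\phi_k\to1_F$ strictly. For general $F'$ we obtain
$$\mathcal G(F)-\mathcal G(F')\le\int_FH-\int_{F'}H\le\Lambda|F\setminus F'| .$$

*Slowness.* On the support of $\phi_k$ we have $H_k\le(c+o(1))/W_k$, and hence
$$Dw\cdot Tv_k+wH_k\le\sqrt{c^2w^2+|Dw|^2}+o(1).$$
Passing to the limit in (4.3) shows that $F$ is $c$-slow.

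*Stationarity.* The matrix $P_k=W_kI-Dv_k\otimes Tv_k$ satisfies
$$\operatorname{div}P_k=-(\mathcal Mv_k)\,Tv_k,\qquad P_kDv_k=Tv_k .$$
Let $Y$ be a smooth field tangent to $\partial\Omega$, and put $\psi_k=-\chi'(v_k+j_k)$. Integrate $\operatorname{div}(\psi_kP_kY)$. By the two identities, the terms in which the derivative falls on $\psi_k$ or $P_k$ are $O(|S_k|)$. Thus
$$\int_\Omega\psi_kP_k:DY+o(1)=\int_{\partial\Omega}\beta\,Y\cdot D\phi_k=-\int_{\partial\Omega}\phi_k\operatorname{div}_{\partial\Omega}(\beta Y).$$
Moreover $\psi_kP_k=|D\phi_k|(I-e\otimes e)+O(1_{S_k})$, where $e=D\phi_k/|D\phi_k|$. Strict convergence now gives
$$\int_{\partial^*F}\operatorname{div}_{\partial^*F}Y+\int_{\partial\Omega}1_F\operatorname{div}_{\partial\Omega}(\beta Y)=0,$$
which is (W1). ∎

## 5. The asymptotic speed

Let $u$ be any solution. Fix a smooth function $\eta$ with $\eta=0$ on $(-\infty,0]$, $0\le\eta'\le1$ and $\eta(z)\ge z-1$. Let $\Lambda$ be as in Lemma 8, and let $0<\varepsilon<1$.

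**Proposition 11.** *For every $c>0$ there is a $c$-slow set $F_c$, which is a wall if it is proper, such that*
$$\inf_{t\geq0}\,(u(x,t)-ct)>-\infty\qquad\text{for a.e. }x\in\Omega\setminus F_c .$$

*Proof.* Let $v_\varepsilon$ be given by Lemma 8 for
$$f(z)=c+\varepsilon+\varepsilon^2z+\eta(z).$$
Since $f(v_\varepsilon)\le\Lambda$, we have $v_\varepsilon\le\Lambda+1$. Choose $C_0$, independent of $\varepsilon$, with $v_\varepsilon-C_0<u(\cdot,0)$.

Fix $t_1$, and take $\varepsilon$ so small that $u-ct+C_0>-1/\varepsilon$ on $\overline\Omega\times[0,t_1]$. We claim that
$$u>v_\varepsilon+ct-C_0\qquad\text{on }\overline\Omega\times[0,t_1].$$
At a first contact point we would have $v_\varepsilon>-1/\varepsilon$, so $f(v_\varepsilon)>c$. Then (2.1) would give
$$c\ge u_t=\mathcal Mu\ge\mathcal Mv_\varepsilon>c,$$
a contradiction.

Lemma 10 applies along a sequence $\varepsilon\to0$. Its limit $v$ satisfies $u(x,t)\ge v(x)+ct-C_0$ for a.e. $x$ and all $t$. Take $F_c=\{v=-\infty\}$. ∎

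**Proposition 12.** *If $F$ is $s$-slow and $c>s$, then*
$$\sup_{t\geq0}\,(u(x,t)-ct)<\infty\qquad\text{for a.e. }x\in F .$$

*Proof.* This time let $v_\varepsilon$ be given by Lemma 8 for
$$f(z)=c-\varepsilon+\varepsilon^2z-\eta(-z).$$
Then $v_\varepsilon\ge-\Lambda-c-1$, and $f<c$ on $(-\infty,1/\varepsilon)$. The previous contact argument, with the inequalities reversed, gives a constant $C_0$ such that for every $t_1$ and all sufficiently small $\varepsilon$,
$$u<v_\varepsilon+ct+C_0\qquad\text{on }\overline\Omega\times[0,t_1]. \tag{5.1}$$

We have $c-\mathcal Mv_\varepsilon\le\varepsilon$ where $v_\varepsilon\ge0$, and $c-\mathcal Mv_\varepsilon\le c+\Lambda$ everywhere. For $\varepsilon\le\kappa/2$, Lemma 9 gives
$$\int_F\frac{e^{cv_\varepsilon}}{W_\varepsilon}\le\frac{2(c+\Lambda)|\Omega|}\kappa .$$
Let $S_j=F\cap\{j\le v_\varepsilon\le j+1\}$. By Cauchy–Schwarz and (4.1),
$$|S_j|^2\le\int_{S_j}W_\varepsilon\int_{S_j}W_\varepsilon^{-1}\le Ce^{-cj}.$$
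Summing over the levels $j,j+1,\dots$ and using (5.1), we get
$$\Big|\Big\{x\in F:\ \sup_{t\le t_1}(u(x,t)-ct)>j+C_0\Big\}\Big|\le Ce^{-cj/2},$$
with $C$ independent of $t_1$. Let $t_1\to\infty$ and then $j\to\infty$. ∎

**Proof of Theorem 2.** Put $\underline c=\liminf_{t\to\infty}u/t$ and $\overline c=\limsup_{t\to\infty}u/t$. By Section 2, both are bounded and independent of the solution.

For $c>0$, Propositions 11 and 12 give $\underline c\ge c$ a.e. outside $F_c$, and $\overline c\le c$ a.e. in $F_c$. Hence $\{\underline c<c<\overline c\}$ is a null set. By symmetry the same holds for $c<0$. Letting $c$ range over the nonzero rationals gives $\underline c=\overline c=:\mathfrak c$ a.e.

Convergence a.e. implies $\liminf t^{-1}\max u\ge\operatorname{ess\,sup}\mathfrak c$. Since $\mathcal Mu$ is bounded, (4.2) shows that $u(\cdot,t)$ is within $1$ of its maximum on a set of measure at least $\delta$. Convergence in measure then gives $\limsup t^{-1}\max u\le\operatorname{ess\,sup}\mathfrak c$. The minimum is treated in the same way.

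Finally, for $s>0$ we have $\{\mathfrak c<s\}\subset F_s$, and every $s$-slow set lies in $\{\mathfrak c\le s\}$. Whenever $|\{\mathfrak c=s\}|=0$, the set $\{\mathfrak c\le s\}$ therefore equals $F_s$ and is the largest $s$-slow set. This excludes only countably many $s$. ∎

**Proof of Theorem 1.** By symmetry assume $\beta>0$. Apply Proposition 6 with $L=s+1$. The resulting open family contains a uniformly convex body $\Omega$ with real-analytic boundary, because such bodies are dense. Indeed, a polytope $\bigcap_i\{\ell_i\le0\}$, with $\ell_i$ affine, is the limit of the bodies $\{\sum_ie^{k\ell_i}\le1\}$ as $k\to\infty$.

Since $\Omega$ is not $L$-slow, $|\Omega\setminus F_L|>0$. So $\mathfrak c\ge s+1$ on a set of positive measure. By Proposition 12, $\mathfrak c\le s$ on another set of positive measure. Hence every solution satisfies
$$\lim_{t\to\infty}t^{-1}\operatorname{osc}u(\cdot,t)\ge1 .$$
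In particular there is no translator. By convexity, $\max|Du|\ge\operatorname{osc}u/\operatorname{diam}\Omega$. The argument applies to every smooth member of the open family. ∎

## 6. Proof of Theorem 3

The implication (a)⇒(b) is [3, Theorem 1.1], and (b)⇒(c) is immediate. Lemma 5 gives (a)⇒(d) and identifies the speed.

Following [1], let $v_\varepsilon$ be the admissible solution of $\mathcal Mv_\varepsilon=\varepsilon v_\varepsilon$, which exists by Lemma 8. Suppose $\operatorname{osc}v_\varepsilon$ is bounded along some sequence $\varepsilon\to0$. Then Lemma 8 and elliptic regularity show that a subsequence of $v_\varepsilon-\max v_\varepsilon$ converges smoothly to a translator.

**(c) implies (a).** Let $\alpha^+(t)$ and $\alpha^-(t)$ be the maximum and minimum of $u(\cdot,t)-u(\cdot,0)$. By comparison, $\alpha^+$ is subadditive and $\alpha^-$ is superadditive. By (c), their difference is bounded. Fekete's lemma gives a number $c$ with $\alpha^-(t)\le ct\le\alpha^+(t)$ for all $t$. Hence $|u-ct|\le C_1$.

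The function $U=u-ct+c/\varepsilon+C_1$ satisfies $U_t\ge\mathcal MU-\varepsilon U$. By (2.1), $\max(v_\varepsilon-U)_+$ decays at least like $e^{-\varepsilon t}$. Letting $t\to\infty$ gives $v_\varepsilon\le c/\varepsilon+2C_1$. Similarly, $v_\varepsilon\ge c/\varepsilon-2C_1$. So $\operatorname{osc}v_\varepsilon$ is bounded, and (a) follows.

**If (a) fails, then (d) fails and an invariant wall exists.** In this case $\operatorname{osc}v_\varepsilon\to\infty$. We have $\varepsilon\max v_\varepsilon\in[0,\Lambda]$, because $\int_\Omega\varepsilon v_\varepsilon/W_\varepsilon=\int_{\partial\Omega}\beta\ge0$. Choose $\varepsilon_k\to0$ such that $c_k=\varepsilon_k\max v_{\varepsilon_k}$ converges to some $c\ge0$. The functions $v_k=v_{\varepsilon_k}-\max v_{\varepsilon_k}\le0$ satisfy
$$\mathcal Mv_k=c_k+\varepsilon_kv_k .$$
Lemma 10 yields a $c$-slow set $F$. Since $\max v_k=0$ and $\min v_k\to-\infty$, (4.2) shows that $F$ is proper. So $F$ is a wall. By uniqueness, each $v_k$ has all the symmetries of $(\Omega,\beta)$, and therefore so does $F$.

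It remains to show that $c\le\sigma(\Omega)$. Otherwise, Lemma 9 with $s=\sigma(\Omega)$ gives
$$\kappa\int_\Omega\frac{e^{cv_k}}{W_k}\le\int_\Omega\big(|c-c_k|+\varepsilon_k|v_k|\big)e^{cv_k}\to0 .$$
But Lemma 7 and Cauchy–Schwarz give $\int_{\{v_k>-1\}}W_k^{-1}\ge\delta^2/C$, a contradiction. Thus $\sigma(F)\le c\le\sigma(\Omega)$, and (d) fails. ∎

## 7. Proof of Theorem 4

We may assume $\beta\ge0$. By Theorem 3, it suffices to exclude a rotationally invariant wall $F$.

The singular set of such a wall is invariant and $\mathcal H^{n-2}$-null, so it lies on the axis. Let $\Sigma$ be a component of $\overline{\Omega\cap\partial F}$ minus the axis. It is a minimal hypersurface of revolution meeting $\partial\Omega$ at angle $\theta$. Hence it is either a flat disc with its center removed, or a compact zone of a catenoid.

Let $\nu$ be a unit normal of $\Sigma$, let $A=\nabla\nu$, and let $\mu$ be the outer conormal of $\partial\Sigma$. By (W1), (W2) and the second variation formula [18],
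$$Q(f)=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)-\int_{\partial\Sigma}qf^2\ge0$$
for all smooth $f\ge0$ vanishing near the axis. Here
$$q\sin\theta=k_\Omega-(N\cdot\nu)A(\mu,\mu),$$
and $k_\Omega>0$ is the curvature of the meridian of $\partial\Omega$. This expression does not depend on the orientation of $\nu$.

For a disc, $A=0$ and $q>0$. A point has zero capacity in dimension $n-1\ge2$. So cutting off the constant $1$ near the center gives $Q(f)<0$, a contradiction.

For a catenoid, let $r$ be the distance to the axis and $e_r=Dr$. Orient $\nu$ toward the axis. Then $k=A(\mu,\mu)>0$ and $f=-\nu\cdot e_r>0$. If $x_1$ is a coordinate orthogonal to the axis, then $\nu\cdot e_1=-fx_1/r$ is a Jacobi field. Separating variables gives
$$\Delta f+|A|^2f=(n-2)f/r^2>0 .$$
On $\partial\Sigma$ we have $\partial_\mu f=-k\,\mu\cdot e_r$ and $N=\sin\theta\,\mu+(N\cdot\nu)\nu$. Since $N\cdot e_r\ge0$ by convexity,
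$$\sin\theta\,(qf-\partial_\mu f)=k_\Omega f+k\,N\cdot e_r>0 .$$
Therefore
$$Q(f)=-\int_\Sigma f\big(\Delta f+|A|^2f\big)-\int_{\partial\Sigma}f\,(qf-\partial_\mu f)<0,$$
again a contradiction. ∎
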